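\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\df}[1]{[\![#1]\!]}

\begin{document}

\title[Radial melting to all orders]{Radial melting in the Stefan problem: all rates, and the fundamental rate to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radius $g(t)$ of a ball of ice at time $t$ before it vanishes, in the radial one-phase or two-phase Stefan problem in dimension $n\ge2$. Kriventsov and Weiss found the leading behavior of $g$ when the water temperature is positive, and conjectured that an expansion of higher order can be obtained. We prove an expansion to all orders. It has one free constant, which reflects the scaling of the problem. Once this constant is matched, any two radii agree up to a relative error $O(t|\log t|^{-(n+4)/4})$, or $O(t|\log t|^{-3/4})$ in the plane, and this error is optimal. We also remove the sign condition on the water, and show that the only further rates are the excited rates of Herrero and Vel\'azquez.
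\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Stefan problem models the temperature $u$ of ice in contact with water. We consider radial solutions in which the ice is a ball shrinking to the origin. Throughout, $t>0$ denotes the time \emph{remaining} until extinction, $g(t)$ is the radius of the ball, and $r=|x|$. The equations then read
\begin{equation}\label{stefan}
u_t+\Delta u=0\quad\text{for }r\ne g(t),\qquad u=0\ \text{ and }\ g'=u_r^+-u_r^-\quad\text{for }r=g(t),
\end{equation}
where $+$ refers to the water $\{r>g\}$ and $-$ to the ice $\{r<g\}$. The ice has temperature $u\le0$, and the problem is \emph{one-phase} if $u\equiv0$ there.

Assuming $u>0$ in the water, Kriventsov and Weiss \cite[Theorem 1.1]{KW} proved that, with $\tau=|\log t|$,
\[
g(t)=\begin{cases}c_n\sqrt t\,\tau^{-\frac1{n-2}}(1+o(1)),&n\ge3,\\ \sqrt t\,e^{-\sqrt{\tau/2}+o(\sqrt\tau)},&n=2,\end{cases}
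\qquad c_n^{n-2}=\frac{2^n\Gamma(n/2)}{(n-2)^2}.
\]
They conjectured that a finer rate in the plane and an expansion of higher order can be obtained, and they left aside ``undercooled'' water, whose temperature may change sign. Our first theorem settles these points. Below, $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:main}
Let $u$ be a melting solution, that is, let it satisfy (1)--(4) in Section \ref{sec:prelim}. No sign is assumed in the water. Put $\rho=g/\sqrt t$ and $L=\log(4/\rho^2)$. Exactly one of the following holds as $t\to0$.
\begin{enumerate}
\item[(a)] The solution is \emph{fundamental}: $\rho\to0$, and for some $\kappa\in\R$ the quantity $\tau+\kappa$ has the asymptotic expansion
\[
\begin{cases}
\frac12L^2-(1+\gamma)L+\big(1+\frac{\pi^2}6\big)\log L+\sum_{j\ge1}b_jL^{-j},&n=2,\\[3pt]
(c_n/\rho)^{n-2}+b_0\log\rho+\sum_{j>2-n,\ j\ne0}b_j\rho^j,&n\text{ odd},\\[3pt]
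(c_n/\rho)^{n-2}+\sum_{j>1-n/2}B_j(\log\rho)\,\rho^{2j},&n\ge4\text{ even}.
\end{cases}
\]
For every $N$, all sufficiently long partial sums have error $O(\tau^{-N})$. The numbers $b_j$ and the polynomials $B_j$, with $B_0(0)=0$, depend only on $n$. They are determined by the recursion \eqref{recursion}.
\item[(b)] The solution is \emph{excited}: for some integer $m\ge2$ and some $c>0$,
\[
g(t)\sim c\,t^{m/2}\quad(n\ge3),\qquad g(t)\sim c\,t^{m/2}\tau^{-\frac m{2(m-1)}}\quad(n=2).
\]
\end{enumerate}
If $u>0$ in the water, then (a) holds.
\end{theorem}

For example, inverting the first terms in (a) gives, with a constant $\kappa'$,
\begin{align}
g(t)&=2e^{-\frac{1+\gamma}2}\sqrt t\,\exp\Big(-\tfrac12\sqrt{2\tau-(1+\tfrac{\pi^2}6)\log\tau+\kappa'+O(\tau^{-1/2})}\Big),&&n=2,\label{ex2}\\
g(t)&=\frac{4\sqrt{\pi t}}{\tau+(5-6\log2)\log\tau+\kappa'+O(\tau^{-1}\log\tau)},&&n=3.\label{ex3}
\end{align}

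The rescaling $g\mapsto\lambda^{-1}g(\lambda^2\,\cdot)$ replaces $\kappa$ by $\kappa-2\log\lambda$. Up to scaling, then, all fundamental solutions have the same expansion. The next theorem determines how far this agreement extends beyond the logarithmic orders. Set
\[
\nu_m=\frac2{n-2}\bigg(\binom{m+n/2-1}m-1\bigg)\quad(n\ge3),\qquad\nu_m=\frac12\sum_{j=1}^m\frac1j\quad(n=2).
\]

\begin{theorem}\label{thm:pair}
Let $u_1,u_2$ be fundamental solutions. Either $g_1-g_2=O(t^N)$ for every $N$, or there are an integer $m\ge1$ and $c\ne0$ such that
\begin{equation}\label{pair}
g_1(t)/g_2(t)-1\sim c\,t^{m-1}\tau^{-\nu_m}.
\end{equation}
The case $m=1$ occurs exactly when $\kappa_1\ne\kappa_2$. Hence there is a unique $\lambda>0$ with
\begin{equation}\label{rigid}
g_1(t)=\lambda^{-1}g_2(\lambda^2t)\big(1+O(t\,\tau^{-\nu_2})\big),\qquad\nu_2=\tfrac{n+4}4\ \ (n\ge3),\quad\nu_2=\tfrac34\ \ (n=2).
\end{equation}
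Moreover:
\begin{enumerate}
\item[(i)] If both solutions are one-phase and bounded on all of $\R^n$, then \eqref{pair} holds unless $u_1\equiv u_2$ for small $t$.
\item[(ii)] The error in \eqref{rigid} is optimal. Take two one-phase solutions on $\R^n$, each starting from a ball of ice in water of constant positive temperature, with different temperatures. If they are rescaled so that $\kappa_1=\kappa_2$, then $m=2$.
\end{enumerate}
\end{theorem}

We make no claim about convergence of the series, and we do not show that each $m\ge3$ occurs in \eqref{pair}.

\subsection{Existing literature}

Formal asymptotics near extinction can be found in \cite{SW,So,AHV,MKR}. Herrero and Vel\'azquez \cite{HV} constructed radial solutions with the fundamental rate, and a countable family of undercooled solutions with faster rates; see \cite{HR} for a correction of their planar formula. Had\v zi\'c and Rapha\"el \cite{HR} for $n=2$, and Zhang \cite{Z} for $n=3$, constructed solutions with each of the rates in (b) and proved radial stability of the fundamental regime. Theorem \ref{thm:main} shows that this list of rates is complete.

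The closest earlier work is \cite{KW}, described above. For the one-phase problem with positive water temperature and no symmetry, Fioravanti, Ros-Oton and Torres-Latorre \cite{FRT} bounded the extinction rate from both sides. Long \cite{Lo} recently obtained the leading term with exact constants in that setting, including in the plane. So for one-phase solutions the leading term of \eqref{ex2} is already known. To our knowledge, the complete expansion, Theorem \ref{thm:pair} and the classification of undercooled solutions are new.

\subsection{Ideas from the proof}

As in \cite{KW}, we write the solution as a heat potential and reduce the problem to an ODE. There the potential of the interface is evaluated on the interface. We instead evaluate the potential of the whole ice ball at its \emph{center}. This gives an explicit scalar equation of the form
\[
\int_t^1P\Big(\frac{g(s)^2}{4(s-t)}\Big)\,ds=\text{smooth function}+O(t^\infty),
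\]
where $P$ is an incomplete Gamma function. Suppose that $g^2$, or a difference $g_1^2-g_2^2$, is roughly of size $t^m$. Removing a Taylor polynomial from the kernel isolates an amplitude $Y$, which obeys an approximate ODE. Either $Y$ varies slowly, and we can read off the rate, or we may pass from $m$ to $m+1$. This dichotomy is in the spirit of the lemma of Merle and Zaag \cite{MZ}.

The integral equation is of the first kind, so the required derivative bounds have to come from the PDE. With them, the equation can be expanded to any order, and a Mellin transform gives the coefficients. For Theorem \ref{thm:pair}(i) we adapt the frequency function of Poon \cite{Po}, which was applied to the Stefan problem in \cite{FRS}.

Section \ref{sec:prelim} fixes the assumptions, Section \ref{sec:pde} gives preliminary PDE estimates, and Section \ref{sec:rep} derives the integral equation. Section \ref{sec:rates} finds the possible rates. Section \ref{sec:der} proves the derivative bounds, and Section \ref{sec:ode} completes both proofs. The appendix contains the dichotomy lemma.

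\section{Preliminaries}\label{sec:prelim}

Let $n\ge2$. A \emph{melting solution} is a pair $(u,g)$ with the following properties.
\begin{enumerate}
\item $g\in C^\infty((0,1])$, $0<g<R/2$, and $g(t)\to0$ as $t\to0$.
\item $u$ is radial, bounded and continuous on $(0,1]\times B_R$, is smooth up to the interface from each side, and solves \eqref{stefan}.
\item $u\le0$ in the ice.
\item The final temperature $u(0,r)$, $0<r<R$, is not identically zero.
\end{enumerate}
The final temperature exists and is analytic, by interior estimates. If $u>0$ in the water, (4) follows from the strong maximum principle. The solutions in \cite{KW} are classical before extinction \cite[Section 2]{KW}, so they are melting solutions. Condition (4) is also automatic for bounded solutions on $\R^n$. Otherwise backward uniqueness for the heat equation outside a ball \cite{ESS} and analyticity would give $u\equiv0$ in the water, and then $g'\le0$.

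We use the notation
\[
a=\frac n2,\qquad f=\frac{g^2}4,\qquad h=\frac ft=e^{-L},\qquad t=e^{-\tau}.
\]
A dot, or $D$, denotes $d/d\tau$. Constants may depend on the solutions and on fixed parameters, and $A\approx B$ means $C^{-1}B\le A\le CB$. We write $O(t^\infty)$ for ``$O(t^N)$ for every $N$''. Since time is reversed, a subsolution satisfies $z_t+\Delta z\ge0$, and initial data are given at the larger time. We use the standard interior and boundary $W^{2,1}_p$ and Schauder estimates \cite{LSU}.

A positive, locally Lipschitz function $\mu(t)$ is \emph{$N$-tempered} if $|t\mu'|\le N\mu$, where $N\ge1$. The \emph{envelope} of a continuous function $\psi(\tau)=O(e^{\tau/2})$ is
\[
\psi^*(\tau)=e^{-3\tau/4}+\sup_{\tau'\ge0}e^{-\frac34|\tau-\tau'|}|\psi(\tau')|.
\]
It satisfies $\psi^*=O(e^{\tau/2})$ and $\psi^*(\tau')\le e^{\frac34|\tau-\tau'|}\psi^*(\tau)$.

\section{PDE estimates on the temperature and interface}\label{sec:pde}

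\begin{lemma}\label{lem:sign}
For small $t$ we have $u_r^+>0$ and $u_r^-\ge0$ on the interface.
\end{lemma}

\begin{proof}
The second inequality follows from (3). By (4) there is $r_0$ with $u(t,r_0)\ne0$ for small $t$. We apply Sturm's theorem \cite{An} on $g(t)\le r\le r_0$, after flattening the interface, removing the drift and reflecting oddly. It says that the number of zeros is finite, does not increase as $t$ decreases, and drops at each multiple zero. Hence $u_r^+\ne0$ for small $t$. If $u_r^+$ were negative, then $g'<0$ near $t=0$, contradicting (1).
\end{proof}

The next proof adapts the Bernstein argument of \cite[Lemma 3.3]{KW}.

\begin{lemma}\label{lem:bern}
For small $t$, $|f'(t)|\le C(n)S$, where $S$ is the supremum of $|u|$ over
\[
[t,t+g(t)^2]\times\{g(t)/2\le r\le3g(t)/2\}.
\]
\end{lemma}

\begin{proof}
Rescale so that $g(t)=1$. Let $\eta\ge0$ be a smooth cutoff which equals $1$ at $(t,1)$ and vanishes on the parabolic boundary of the cylinder. We maximize
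\[
B=\log(\eta|u_r|)-\tfrac14\log(2S\mp u)
\]
over both closed phases, with the upper sign in the water.

Suppose the maximum is off the interface, and put $X=u_r/(2S\mp u)$. From $B_r=0$ we get $(u_{rr}/u_r)^2\le X^2/8+C\eta^{-2}$. As $(\p_t+\Delta)u_r=(n-1)r^{-2}u_r$,
\[
0\ge(\p_t+\Delta)B\ge\tfrac14X^2-(u_{rr}/u_r)^2-C\eta^{-2}\ge\tfrac18X^2-C\eta^{-2}.
\]
A maximum on the interface is attained on the side $\pm$ where $u_r$ is larger, so that $\pm g'\ge0$. Differentiating $u(t,g(t))=0$ gives $u_{rr}=(g'-\frac{n-1}r)u_r$ there, and so
\[
0\ge\pm B_r\ge|g'|+\frac{u_r}{8S}-\frac C\eta.
\]
In both cases $\eta|u_r|\le CS$ at the maximum. Hence $u_r^\pm(t,1)\le CS$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\mu$ be $N$-tempered and $N\delta^2\le\frac12$. Then $\mu(t)(1-Nr^2/t)$ is a supersolution in $\{r\le\delta\sqrt t\}$. In particular, a continuous subsolution which is $O(\mu)$ on $\{r=\delta\sqrt t\}$ is bounded above by $C\mu$ in $\{r\le\delta\sqrt t\}$.
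\end{lemma}

\begin{proof}
Applying $-(\p_t+\Delta)$ gives at least $(2nN-N-\frac12)\mu/t>0$. Now use the comparison principle.
\end{proof}

The lemma applies to $|u|$ and to $|u|\chi$, where $\chi=\one_{\{r<g(t)\}}$, because $u$ vanishes on the interface.

\section{The potential representation}\label{sec:rep}

In distributions, \eqref{stefan} says $(u-\chi)_t+\Delta u=0$. Let $W(t,\cdot)$ be the radial solution of
\[
\Delta W=u-\chi,\qquad W(t,0)=-\int_0^tu(s,0)\,ds.
\]
This is a normalization of the Duvaut transform. The function $W_t+u$ is radial, harmonic and zero at the origin. So $W_t=-u$ and $W_t+\Delta W=-\chi$. Therefore
\[
W=V-H,\qquad V(t,\cdot)=\int_t^1e^{(s-t)\Delta}\chi(s,\cdot)\,ds,
\]
where $H$ is a bounded radial solution of $H_t+\Delta H=0$. Near the origin, $H$ is smooth up to $t=0$ and analytic in $x$. At the center,
\begin{equation}\label{center}
V(t,0)=\int_t^1P\Big(\frac{f(s)}{s-t}\Big)\,ds=H(t,0)+W(t,0),\qquad P(\xi)=\frac1{\Gamma(a)}\int_0^\xi y^{a-1}e^{-y}\,dy.
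\end{equation}

\begin{lemma}\label{lem:small}
We have $h\to0$, and $u=O(t^\infty)$ in the ice. In particular, $W(t,0)=O(t^\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bern}, $f'$ is bounded, and hence so are $h$ and $\dot h=h-f'$. By \eqref{center}, $V(t,0)$ is Lipschitz near $t=0$. Therefore
\[
Ct\ge V(t,0)-V(0,0)\ge-t+\int_{2t}^1\Big[P\Big(\frac{h(s)}{1-t/s}\Big)-P(h(s))\Big]ds\ge-t+ct\int_{2t}^1h^a\,\frac{ds}s.
\]
Thus $\int^\infty h^a\,d\tau<\infty$, and $h\to0$. Now apply Lemma \ref{lem:thin} to $|u|\chi$ with $\mu=t^N$.
\end{proof}

Expand $P(h/(1-\zeta))=\sum_jP_j(h)\zeta^j$. The functions $h^{-a}P_j(h)$ are entire, and
\begin{equation}\label{Pj}
P_j(h)=\binom{j+a-1}j\frac{h^a}{\Gamma(a+1)}(1+O(h)).
\end{equation}
For $\zeta>0$ define the remainder
\[
\Pi_m(h,\zeta)=\one_{\{\zeta<1\}}\Big[P\Big(\frac h{1-\zeta}\Big)-P_m(h)\zeta^m\Big]-\sum_{j<m}P_j(h)\zeta^j.
\]
Let $p_j(t,x)$ be the radial polynomial solution of $p_t+\Delta p=0$ with $p_j(t,0)=t^j$. It is a multiple of $t^jL_j^{(a-1)}(r^2/4t)$, where $L_j^{(a-1)}$ is the Laguerre polynomial. So it changes sign exactly $j$ times in $r$ when $t>0$. A smooth radial solution with Taylor series $\sum F_jt^j$ on the axis $x=0$ has Taylor series $\sum F_jp_j$.

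Let $u_1$ be a melting solution. Let $u_2$ be either another one, or the \emph{trivial} solution with $u_2=g_2=W_2=0$. We write $\df A=A_1-A_2$ for the difference of corresponding quantities.

\begin{lemma}\label{lem:amp}
Suppose that $\df f=O(t^{m-1/2})$ for an integer $m\ge1$. Put $\psi=t^{-m}\df f$ and $\omega=t^m\psi^*$. There is a function $Y(\tau)$ such that
\begin{gather}
\dot Y=-t^{1-m}\df{P_m(h)},\qquad Y=t^{-m}\int_0^1\df{\Pi_m(h(s),t/s)}\,ds+O(t),\label{Y}\\
Y=t^{-m}\int_t^{2t}\df{P(f(s)/(s-t))}\,ds+O(\vartheta\psi^*),\label{near}\\
\df W=-Yp_m+O(\vartheta\omega)\quad\text{for }\delta\sqrt t\le r\le\delta^{-1}\sqrt t.\label{outer}
\end{gather}
Here $\delta>0$ is arbitrary, $\vartheta=1$ if $n=2$, and $\vartheta(\tau)\to0$ if $n\ge3$. If $\df f=O(t^\infty)$, then $\df W=O((t+r^2)^N)$ near the origin for every $N$.
\end{lemma}

\begin{proof}
By the definition of $\Pi_m$,
\begin{equation}\label{split}
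\df V(t,0)=\sum_{j<m}t^j\!\int_0^1\!s^{-j}\df{P_j(h)}\,ds+t^m\!\int_t^1\!s^{-m}\df{P_m(h)}\,ds+\int_0^1\!\df{\Pi_m(h(s),t/s)}\,ds.
\end{equation}
With $\bar h=\max(h_1,h_2)$, put
\[
k(t,s)=\bar h(s)^{a-1}s^{-1}|\df f(s)|\min\{(t/s)^{m+1},(t/s)^{m-1}\}.
\]
The last integrand in \eqref{split} equals $\one_{\{t<s<2t\}}\df{P(f(s)/(s-t))}+O(k)$. Substituting $s=te^\sigma$ and using $\bar h\to0$, we get
\[
t^{m+1}+\int_0^1k\,ds=t^{m+1}+t^m\int_{-\infty}^\tau(\bar h^{a-1}|\psi|)(\tau-\sigma)\,e^{-|\sigma|}\,d\sigma\le C\vartheta\omega.
\]
Also $|\df{P(f(s)/(s-t))}|\le\min\{1,Ct^{m-1/2}/(s-t)\}$ for $t<s<2t$. Hence the last two terms of \eqref{split} are $o(t^{m-1})$. Let $F_j$ be the Taylor coefficients of $\df H(t,0)$ at $t=0$. By \eqref{center} and Lemma \ref{lem:small},
\begin{equation}\label{moments}
F_j=\int_0^1s^{-j}\df{P_j(h)}\,ds\qquad(j<m).
\end{equation}
Now \eqref{Y} and \eqref{near} hold with $Y=F_m-\int_t^1s^{-m}\df{P_m(h)}\,ds$.

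Up to $O(t^{m+1})$, the function $\df W+Yp_m$ in \eqref{outer} is the integral over $0<s<1$ of
\[
\one_{\{s>t\}}\Big(e^{(s-t)\Delta}\df{\chi(s)}-s^{-m}\df{P_m(h)}p_m\Big)-\sum_{j<m}s^{-j}\df{P_j(h)}p_j.
\]
We claim that this is $O(k)$. Note that $\|\df{\chi(s)}\|_{L^1}\le C(s\bar h)^{a-1}|\df f|$. For $s>2t$ the expression is the Taylor remainder of $e^{(s-t)\Delta}\df{\chi(s)}$ at $(t,x)=(0,0)$, and the claim follows from the derivative bounds for the heat kernel. For $s<2t$ each term is $O(k)$, since $x$ is at distance at least $c\sqrt t$ from the ice. This proves \eqref{outer}.

Finally, let $\df f=O(t^\infty)$ and $t+r^2\le T$. We have
\[
|e^{(s-t)\Delta}\df{\chi(s)}|\le C|\df g(s)|(s-t)^{-1/2},
\]
so the times $s<2T$ contribute $O(T^\infty)$ to $\df V$. The rest of $\df W$ is a radial caloric function, each of whose derivatives is bounded independently of $T$. By \eqref{moments}, its Taylor coefficients on the axis are $-\int_0^{2T}s^{-j}\df{P_j(h)}\,ds=O(T^\infty)$. Taylor's formula concludes the proof.
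\end{proof}

\section{Potential estimates and the possible rates}\label{sec:rates}

In this section $u_2$ is trivial, so $\psi=t^{-m}f$ and $\omega\ge f$.

\begin{proposition}\label{prop:step}
Suppose that $f=O(t^{m-1/2})$. Then either $f=O(t^{m+3/4})$, or $\psi^*\approx\psi$, $\log\psi$ is slowly varying in the sense of \eqref{slow} below, and
\begin{equation}\label{Ypsi}
Y\sim\frac\psi{a-1}\quad(n\ge3),\qquad Y=\psi\,(L+O(\log L))\quad(n=2).
\end{equation}
\end{proposition}

In the second case we say that $u$ has \emph{order} $m$. Slow variation means that
\begin{equation}\label{slow}
\psi(\tau')\le C_\alpha e^{\alpha|\tau-\tau'|}\psi(\tau)\quad\text{for every }\alpha>0.
\end{equation}

\begin{proof}
We have $\omega/t\to0$; for $m=1$ this follows from $h\to0$. Put $\Lambda_*=1$ if $n\ge3$, and $\Lambda_*=\log(t/\omega)$ if $n=2$. As $\xi/t\to0$,
\begin{equation}\label{frozen}
\int_0^tP(\xi/y)\,dy=\begin{cases}\frac\xi{a-1}(1+o(1)),&n\ge3,\\ \xi\log(t/\xi)+O(\xi),&n=2.\end{cases}
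\end{equation}
Since $P$ is increasing, \eqref{near} gives $|Y|\le C\Lambda_*\psi^*$. By \eqref{outer}, $u=-W_t$ and interior estimates, $|u|\le C\Lambda_*\omega/t$ on $\{r=\delta\sqrt t\}$. This bound is tempered, so Lemmas \ref{lem:thin} and \ref{lem:bern} give
\begin{equation}\label{fprime}
|f'|\le C\Lambda_*\omega/t.
\end{equation}
Thus $|f(t+y)-f(t)|\le C\omega\min\{1,\Lambda_*y/t\}$ for $0<y<t$.

We now replace $f(s)$ by $f(t)$ in the integral in \eqref{near}. For $n\ge3$ we have $P'(\xi)\le C\sqrt\xi$, so the error is at most
\[
C\frac\omega t\int_0^t(\omega/y)^{1/2}\,dy=o(\omega).
\]
For $n=2$ we have $P'\le1$, and the error is $O(\omega\log\Lambda_*)$. Moreover $0\le f\log(\omega/f)\le\omega$. With \eqref{frozen} we obtain
\[
Y=\frac\psi{a-1}+o(\psi^*)\quad(n\ge3),\qquad Y=\Lambda_*\psi+O(\psi^*\log\Lambda_*)\quad(n=2).
\]
Also $\dot Y=O(h^{a-1}\psi)$ and $\dot\Lambda_*=O(1)$. So Lemma \ref{lem:env} applies, with $Z=(a-1)Y$ or $Z=Y/\Lambda_*$ respectively. When $n=2$, its second alternative gives $\Lambda_*=L+O(1)$.
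\end{proof}

We start with $m=1$ and repeat the proposition. The process stops because of the next lemma.

\begin{lemma}\label{lem:flat}
It is impossible that $f=O(t^\infty)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then \eqref{moments} holds for every $j$. The analyticity of $H(0,\cdot)$ gives $|F_j|=|\Delta^jH(0,0)|/j!\le(Cj)^j$ for $j\ge1$. Differentiating $P(h/(1-\zeta))$ in $\zeta$, we find
\[
jP_j(h)=\frac{h^a}{\Gamma(a)}\sum_{i\ge0}\frac{(-h)^i}{i!}\binom{a+i+j-1}{j-1}.
\]
The ratio of consecutive terms is at most $hj$ in modulus. Hence $P_j(h)\ge ch^a/j$ if $hj\le\frac12$. For all $j$, Cauchy's estimate on $|\zeta|=\frac12$ gives $|P_j(h)|\le C2^j$.

Since $h(s)\le s$ for small $s$, we may split \eqref{moments} at $s=1/(2j)$. This gives $\int_0^1s^{-j}h^a\,ds\le(Cj)^j$. Summing the exponential series,
\[
\int_0^1e^{c/s}h^a\,ds<\infty\quad\text{for some }c>0.
\]
For complex $x$, the integrand defining $V(0,x)$ is bounded by $Ch(s)^ae^{|\operatorname{Im}x|^2/4s}$. So $V(0,\cdot)$, and with it $W(0,\cdot)$, is analytic at the origin. By Lemma \ref{lem:amp}, $W(0,\cdot)$ vanishes there to infinite order. Hence $u(0,\cdot)=\Delta W(0,\cdot)$ vanishes near the origin, and then everywhere. This contradicts (4).
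\end{proof}

So every melting solution has an order $m$, and $\dot Y=-t^{1-m}P_m(h)$.

\emph{Order $m\ge2$.} Here $h=O(t^{1/2})$. If $n\ge3$, then $\dot Y/Y=O(h^{a-1})$ is integrable, so $\psi$ has a positive limit. If $n=2$, then
\[
\frac{\dot Y}Y=-\frac1L+O\Big(\frac{\log L}{L^2}\Big),\qquad L=(m-1)\tau-\log\psi.
\]
By \eqref{slow}, $L\sim(m-1)\tau$. Integrating once gives $\log\psi=O(\log\tau)$. Inserting this and integrating again gives $Y\sim c\tau^{-1/(m-1)}$, so $\psi\sim c'\tau^{-m/(m-1)}$. These are the rates in Theorem \ref{thm:main}(b).

By \eqref{outer}, \eqref{Ypsi} and $\dot Y=o(Y)$, suitable multiples of the parabolic blow-ups of $W$ converge to $-p_m$, smoothly in $\{t>0,\ x\ne0\}$. Since $u=-W_t$ and $\p_tp_m=mp_{m-1}$, the water temperature changes sign. Thus \emph{positive water temperature forces $m=1$}.

\emph{Order $m=1$.} Now $\psi=h$ and $\dot Y\sim-h^a/\Gamma(a)$. Integration, using \eqref{Ypsi}, gives
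\begin{equation}\label{leading}
h^{1-a}\sim\frac{(a-1)^2}{\Gamma(a)}\,\tau\quad(n\ge3),\qquad L\sim\sqrt{2\tau}\quad(n=2).
\end{equation}
This recovers the theorem of \cite{KW}. We call these solutions fundamental from now on. It remains to prove the expansion for them.

\section{Derivative estimates for fundamental solutions}\label{sec:der}

After a rescaling we may assume $h\le\frac1{10}$. Put
\[
\Lambda=1,\quad\e=h^{1/2}\quad(n\ge3),\qquad\qquad\Lambda=L,\quad\e=1/L\quad(n=2).
\]
By \eqref{leading}, $\e$ is comparable to a negative power of $\tau$. By \eqref{fprime}, $|g'|\le C\Lambda g/t$, so $gg'\to0$.

Rescale a cylinder of size $g(t)$ at the interface to unit size, and flatten the interface by a translation. The resulting drift is bounded. So $u_r^\pm$, and hence $g'$, are H\"older continuous, and the usual Schauder iteration bounds all derivatives. In the original variables, $|g^{(k)}|\le C_kg^{1-2k}$, and $|\p_r^ku|\le C_kg^{-k}$ on either side near the interface. The linear estimates in the ice and Lemma \ref{lem:small} now show that
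\begin{equation}\label{ice}
u_r^-(t,g(t))\ \text{ and }\ u(t,0)\ \text{ are }O(t^\infty),\text{ together with all their derivatives.}
\end{equation}

We need to improve the time scale $g^2$ in these bounds to $t$. For $0\le y\le\sqrt t$ put $r=g(t)+y$, $\ell=\log(2r/g)$ and $v(t,y)=u(t,r)$. In these coordinates $\p_t+\Delta$ becomes
\[
\mathcal L=\p_t+\p_y^2+b\,\p_y,\qquad b=\frac{n-1}r-g'.
\]

\begin{lemma}\label{lem:barrier}
Let $\mu$ be $N$-tempered, and let $z$ be smooth with $z(t,0)=0$. Suppose that, as $t\to0$,
\begin{enumerate}
\item[(i)] $|z|+\sqrt t\,|z_y|\le C_\delta\Lambda\mu$ for $r\ge\delta\sqrt t$, for each $\delta>0$;
\item[(ii)] $|\mathcal Lz|\le\big(C\mu+o(1)\,g|z_y(t,0)|\big)\,g^{1/2}r^{-5/2}$.
\end{enumerate}
Then $|z_y|\le C\mu\ell/r$ for small $t$.
\end{lemma}

\begin{proof}
With $\varrho=r/g$, let
\[
E(\varrho)=1+\varrho^{-1/2}-2\varrho^{2-n}\quad(n\ge3),\qquad E(\varrho)=\log\varrho+1-\varrho^{-1/2}\quad(n=2).
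\]
Then $E(1)=0$, $E'(1)>0$, $E>0$ for $\varrho>1$, and $-\Delta E\ge\frac14\varrho^{-5/2}$. Put $\Theta=\mu E\,(1-Nr^2/t)$. By Lemma \ref{lem:thin}, for $r\le\delta\sqrt t$,
\[
-\mathcal L\Theta\ge\frac\mu8\,g^{1/2}r^{-5/2}+\mu\Big[\Big(1-\frac{Nr^2}t\Big)\frac{g'}g+\frac{4N}t\Big]\varrho E'.
\]
For $n\ge3$ the last term is $O(\mu\varrho^{-1/2}/t)=O(\delta^2\mu g^{1/2}r^{-5/2})$. For $n=2$ it is nonnegative, because $E'>0$ and $g'\ge-u_r^-=O(t^\infty)$. So we may fix $\delta$ such that $-\mathcal L\Theta\ge\frac1{16}\mu g^{1/2}r^{-5/2}$. On $\{r=\delta\sqrt t\}$ we have $\Theta\approx\Lambda\mu$.

Fix a small $t_0$. For $0<t_1<t_0$, let $X$ be the maximum of $g|z_y(t,0)|/\mu$ on $[t_1,t_0]$. Comparison gives $|z|\le(C(t_0)+\eta X)\Theta$ for these times and $r\le\delta\sqrt t$, where $\eta\to0$ as $t_0\to0$. Differentiating at $y=0$, we get $X\le C'(t_0)+X/2$. So $X$ is bounded independently of $t_1$. It follows that $|z|+r^2|\mathcal Lz|\le C\mu\ell$. As $rb$ is bounded, the interior and boundary gradient estimates on cylinders of size comparable to $r$ give the claim for $r\le\delta\sqrt t/2$. For larger $r$, use (i).
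\end{proof}

\begin{proposition}\label{prop:der}
A fundamental solution satisfies $D^kL=O(1)$ for every $k\ge1$. If $u_1,u_2$ are fundamental, $h_1/h_2\to1$ and $\df f=O(t^{m-1/2})$, then $D^k\psi=O(\psi^*)$ for every $k\ge0$.
\end{proposition}

\begin{proof}
For one solution, \eqref{outer} and interior estimates give
\begin{equation}\label{uout}
|\p_t^i\p_r^ju|\le C\Lambda h\,t^{-i-j/2}\qquad\text{for }r\approx\sqrt t.
\end{equation}
We show by induction on $k\ge0$ that
\begin{equation}\label{ind1}
|\p_t^kv_y|\le Ch\,t^{-k}\ell/r,\qquad|g^{(k+1)}|\le Cg\,t^{-k-1}.
\end{equation}
Let $z=\p_t^kv$ and $\mu=h^*t^{-k}\approx ht^{-k}$. By \eqref{ice}, $g^{(k+1)}=z_y(t,0)+O(t^\infty)$, so the second bound follows from the first.

We check the hypotheses of Lemma \ref{lem:barrier}. Condition (i) follows from \eqref{uout} and the chain rule, which involves $g^{(j)}$ only for $j\le k$. Next,
\[
\mathcal Lz=-\sum_{j=1}^k\binom kj\p_t^jb\ \p_t^{k-j}v_y.
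\]
By induction and $r^2\le Ct$, we have $\p_t^jb=O(gt^{-j}r^{-2})$, apart from the term $-g^{(k+1)}$ when $j=k$. Hence
\begin{equation}\label{source}
|\mathcal Lz|\le C\mu\,g\ell\,r^{-3}+C|z_y(t,0)|\,h\ell/r.
\end{equation}
This implies (ii), because $\ell\le C(r/g)^{1/2}$ and $h\ell(r/g)^{3/2}\le CLh^{1/4}\to0$. So \eqref{ind1} holds, and the first assertion follows.

For two solutions, write $h=h_1$, $g=g_1$ and $d=\df g=O(\omega/g)$. From $\xi P'(\xi)\le C\min\{1,\xi^a\}$ and \eqref{near} we get $|Y|\le C\Lambda\psi^*$. So \eqref{outer} shows that $\df u$ satisfies \eqref{uout} with $\omega/t$ in place of $h$. We show by induction that
\[
|\p_t^k\df v_y|\le C\omega\,t^{-k-1}\ell/r,\qquad|d^{(k+1)}|\le C\omega\,t^{-k-1}/g.
\]
Let $z=\p_t^k\df v$ and $\mu=\omega t^{-k-1}$. Again $d^{(k+1)}=z_y(t,0)+O(t^\infty)$. Condition (i) follows by differentiating
\[
\df v=\df u(t,g_1+y)+d\int_0^1\p_ru_2(t,g_2+\theta d+y)\,d\theta.
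\]
For (ii), we differentiate $k$ times the equation
\[
\mathcal L_1\df v=\Big(\frac{(n-1)d}{(g_1+y)(g_2+y)}+d'\Big)\p_yv_2.
\]
The induction hypothesis, \eqref{ind1} and $h/g\approx g/t$ give \eqref{source} once more. This closes the induction. Since $\df f=d(g_1+g_2)/4$, we obtain $|\p_t^k\df f|\le C\omega t^{-k}$.
\end{proof}

\section{ODE analysis}\label{sec:ode}

Extend $h$ smoothly to $\tau<0$, with values in $(0,\frac15]$ and constant for $\tau\le-1$. Put $Q_m(h,\sigma)=e^{m\sigma}\Pi_m(h,e^{-\sigma})$. Directly from the definition,
\[
|(h\p_h)^iQ_m|\le C\bar Q,\qquad\bar Q(h,\sigma):=h^ae^{-|\sigma|}+\one_{\{0<\sigma<1\}}\min\{1,(h/\sigma)^a\},
\]
and
\begin{equation}\label{kernel}
\int_\R e^{\frac78|\sigma|}\bar Q\,d\sigma\le Ch\Lambda,\qquad\int_\R|\sigma|^je^{\frac78|\sigma|}\bar Q\,d\sigma\le C_jh\Lambda\e\quad(j\ge1).
\end{equation}
By \eqref{slow}, the exponential weight absorbs the effect of shifting $\tau$ by at most $|\sigma|$ in $\psi^*$ and in any fixed powers of $h$ and $\e$. We use this without further comment.

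The substitution $s=te^\sigma$ turns \eqref{Y} into
\begin{equation}\label{conv}
Y(\tau)=\int_\R e^{(m-1)(\tau-\sigma)}\df{Q_m(h(\tau-\sigma),\sigma)}\,d\sigma+O(e^{-\tau}).
\end{equation}
All derivatives of the error are also $O(e^{-\tau})$. Indeed, the error in \eqref{Y} is $t^{-m}$ times a Taylor remainder of the right side of \eqref{center}, which is smooth by \eqref{ice}. The extension of $h$ contributes only where $\sigma>\tau$, and there all $\sigma$-derivatives of $Q_m$ are $O(e^{-\sigma})$.

We also need the mass $M_m(h)=\int_\R\p_hQ_m\,d\sigma$:
\begin{equation}\label{mass}
M_m=\frac1{a-1}+O(\e)\quad(n\ge3),\qquad M_m=L-\gamma-2\nu_m+O(hL)\quad(n=2).
\end{equation}
For $n\ge3$ the main term is $\int_0^\infty y^{-1}P'(h/y)\,dy$, where $y=1-e^{-\sigma}$. For $n=2$, write $M_m=\int_0^\infty\zeta^{-m-1}\p_h\Pi_m\,d\zeta$. For $\zeta<1$ the integrand is
\[
(1-\zeta)^{-1}e^{-h/(1-\zeta)}+O(\min\{1,h/(1-\zeta)\}),
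\]
which contributes $L-\gamma+O(hL)$. For $\zeta>1$ it is $-(1+O(h))\sum_{j<m}\zeta^{j-m-1}$, which contributes $-2\nu_m+O(h)$.

\subsection{The expansion to all orders}

Let $u_2$ be trivial, $m=1$ and $Q=Q_1$. For $k\ge1$, \eqref{Y} and \eqref{conv} give
\begin{equation}\label{diffk}
-D^{k-1}P_1(h)=\int_\R D^k\big[Q(h(\cdot),\sigma)\big](\tau-\sigma)\,d\sigma+O(e^{-\tau}).
\end{equation}

\begin{lemma}\label{lem:symbol}
For every $k\ge1$, $D^kL=O(\e^k)$.
\end{lemma}

\begin{proof}
We show by induction on $p$ that $D^kL=O(\e^{\min(k,p)})$ for all $k$. The case $p=0$ is Proposition \ref{prop:der}. Assume the statement for $p$. Let $k\ge p+1$, and assume also that the bound for $p+1$ is known for derivatives of order less than $k$. The chain rule gives
\[
D^k[Q]=-h\,\p_hQ\,D^kL+O(\e^{p+1}\bar Q),
\]
since the other terms contain products of lower derivatives of $L$, of total order $k$. The $\tau$-derivative of the first term is $O(\e^p\bar Q)$. By \eqref{kernel}, the right side of \eqref{diffk} is therefore
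\[
-hM_1(h)\,D^kL+O(h\Lambda\e^{p+1}).
\]
The left side is $O(h^a\e^p)=O(h\Lambda\e^{p+1})$. As $M_1\approx\Lambda$, we get $D^kL=O(\e^{p+1})$.
\end{proof}

Define the moments
\[
A_j(h)=\frac1{j!}\int_\R(-\sigma)^jQ(h,\sigma)\,d\sigma.
\]
Then $A_0'=M_1$, and $\p_L^iA_j=O(h\Lambda\e)$ for $j\ge1$. We expand \eqref{diffk} in the shift $\sigma$ by Taylor's formula. By Lemma \ref{lem:symbol} and \eqref{kernel}, for each $N\ge0$,
\begin{equation}\label{local}
hM_1(h)\,\dot L=P_1(h)+\sum_{j=1}^ND^{j+1}A_j(h)+O(h\Lambda\e^{N+2}),
\end{equation}
and every derivative of the error obeys the same bound.

To reduce this to a first order equation, define functions of $L$ by
\begin{equation}\label{recursion}
\beta_0=\frac{P_1}{hM_1},\qquad\beta_N=\frac1{hM_1}\Big[P_1+\sum_{j=1}^N(\beta_{N-1}\p_L)^{j+1}A_j\Big].
\end{equation}
They depend only on $n$. By induction, $\p_L^i\beta_N=O(\beta_0)$ and $\beta_N=\beta_0(1+O(\e\beta_0))$. Here $\beta_0\approx\e^{n-2}$ if $n\ge3$, and $\beta_0\approx\e$ if $n=2$. We claim that
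\begin{equation}\label{ode}
D^k\big(\dot L-\beta_N(L)\big)=O(\e^{N+2})\qquad\text{for all }k,N\ge0.
\end{equation}
For $N=0$ this is \eqref{local}. Assume it for $N-1$. For $j\ge1$, each term of $D^{j+1}A_j-(\beta_{N-1}\p_L)^{j+1}A_j$ is a product of some $\p_L^iA_j$, some $D^l(\dot L-\beta_{N-1})$, and bounded factors. So this difference and its derivatives are $O(h\Lambda\e^{N+2})$. Now \eqref{local} gives the claim for $N$.

It remains to expand the $A_j$. For $0<|z|<1$ we have
\begin{equation}\label{mellin}
P_1(h)+\sum_{j\ge0}z^{j+1}A_j(h)=\frac{z\,\Gamma(z-1)}{2\pi i\,\Gamma(a)}\int_{\operatorname{Re}\xi=1/2}\frac{\Gamma(a-\xi)\Gamma(1-\xi)}{\xi\,\Gamma(z-\xi)}\,h^\xi\,d\xi.
\end{equation}
Indeed, both sides are the meromorphic continuation from $\operatorname{Re}z>1$ of
\[
z\int_0^1\zeta^{z-2}P\Big(\frac h{1-\zeta}\Big)\,d\zeta.
\]
For the left side this follows from the definition of $\Pi_1$. For the right side, use Mellin inversion with $\int_0^\infty P(y)y^{-\xi-1}\,dy=\Gamma(a-\xi)/(\xi\Gamma(a))$, and the Beta integral.

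The integrand in \eqref{mellin} decays exponentially on vertical lines. Its poles to the right of the contour lie in $\{1,2,\dots\}\cup\{a,a+1,\dots\}$, and are double only where these sets meet. Shifting the contour gives asymptotic expansions of the $A_j$, which may be differentiated termwise. Together with \eqref{recursion}, they show that $1/\beta_N$ has an expansion of the following form.
\begin{itemize}
\item For odd $n$, it is $\frac{\Gamma(a)}{a-1}h^{1-a}$ times a power series in $h^{1/2}$ with constant term $1$.
\item For even $n\ge4$, it is $\frac{\Gamma(a)}{a-1}h^{1-a}\big(1+\sum_{j\ge1}h^jq_j(L)\big)$, with polynomials $q_j$.
\item For $n=2$, it is a Laurent series in $1/L$, since $A_j/h$ is affine in $L$ up to $O(hL)$.
\end{itemize}
By \eqref{ode}, each coefficient is independent of $N$ when $N$ is large, and
\[
\frac{d\tau}{dL}=\frac1{\beta_N(L)}+O(\e^{N+2}\beta_0^{-2}).
\]
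Integrating in $L$ and putting $h=\rho^2/4$ gives the expansion in Theorem \ref{thm:main}(a), where $\kappa$ is the constant of integration.

To find the first coefficients, we compute the residues in \eqref{mellin}. For $n=2$ the right side is
\[
zh\Big(L+1-2\gamma-\frac{\Gamma'}\Gamma(z-1)\Big)+O(h^2L).
\]
So $A_0=h(L-\gamma)$ and $A_1=-(1+\frac{\pi^2}6)h$, up to $O(h^2L)$, and
\begin{equation}\label{dtau}
\frac{d\tau}{dL}=L-1-\gamma+\Big(1+\frac{\pi^2}6\Big)\frac1L+O(L^{-2}).
\end{equation}
For $n=3$ the right side is
\[
2zh+\frac2{\sqrt\pi}\,\frac{\Gamma(1+z)\Gamma(-3/2)}{(1-z)\Gamma(z-3/2)}\,h^{3/2}+O(h^2).
\]
So $A_0=2h+\frac2{\sqrt\pi}(2\log2-\frac53)h^{3/2}+O(h^2)$, and
\[
\frac{d\tau}{dL}=\sqrt\pi\,h^{-1/2}+3\log2-\frac52+O(h^{1/2}).
\]
These formulas give \eqref{ex2} and \eqref{ex3}, and complete the proof of Theorem \ref{thm:main}.

\subsection{The difference of two solutions}

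Let $u_1,u_2$ be fundamental, and write $h=h_1$, $L=L_1$. Subtracting the two expansions and using the mean value theorem, we get
\begin{equation}\label{kappa}
L_2-L_1=(\kappa_2-\kappa_1+o(1))\,\beta_0(L),\qquad\beta_0(L)\approx\tau^{-\nu_1}.
\end{equation}
In particular, $h_2/h_1=1+O(\e)$.

Suppose that $\df f=O(t^{m-1/2})$, which is true for $m=1$. With $h_\theta=\theta h_1+(1-\theta)h_2$, set
\[
\Xi(\tau,\sigma)=\psi\int_0^1\p_hQ_m(h_\theta,\sigma)\,d\theta,\qquad M=\int_0^1M_m(h_\theta)\,d\theta,\qquad K=\int_0^1P_m'(h_\theta)\,d\theta.
\]
Then \eqref{Y} and \eqref{conv} read
\begin{equation}\label{lin}
\dot Y=-K\psi,\qquad Y=\int_\R\Xi(\tau-\sigma,\sigma)\,d\sigma+O(e^{-\tau}).
\end{equation}
We have $\int_\R\Xi(\tau,\sigma)\,d\sigma=M\psi$, $M\approx\Lambda$, and $|K|+|\dot M|\le C\Lambda\e$. By Proposition \ref{prop:der}, $|\p_\tau^k\Xi|\le C\psi^*\bar Q/h$. Hence \eqref{kernel} gives
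\[
Y=M\psi+O(\Lambda\e\psi^*),\qquad\dot Y=D(M\psi)+O(\Lambda\e\psi^*).
\]
Comparing the second formula with \eqref{lin}, we find $\dot\psi=O(\e\psi^*)$. So in fact $|\p_\tau\Xi|\le C\e\psi^*\bar Q/h$, and the first formula improves to
\[
Y=M\psi+O(\Lambda\e^2\psi^*).
\]

We apply Lemma \ref{lem:env} with $Z=Y/M$. In its first alternative, $\df f=O(t^{m+3/4})$, and we pass to $m+1$. If this never stops, then $g_1-g_2=O(t^\infty)$. In the second alternative, $\psi^*\approx|\psi|$ and
\[
\frac{\dot Y}Y=-\frac KM\,(1+O(\e^2)).
\]
For $n\ge3$, \eqref{Pj}, \eqref{mass} and $\dot L=\beta_0(1+O(\e))$ give
\[
\frac{d\log|Y|}{dL}=-\binom{m+a-1}m+O(e^{-L/2}).
\]
Thus $\psi/h\sim ch^{(a-1)\nu_m}\sim c'\tau^{-\nu_m}$. For $n=2$ we have $K=1+O(h)$ and $M=L-\gamma-2\nu_m+O(1/L)$. With \eqref{dtau},
\[
\frac{d\log|Y|}{dL}=-1-\frac{2\nu_m-1}L+O(L^{-2}).
\]
Thus $\psi/h\sim cL^{-2\nu_m}\sim c'\tau^{-\nu_m}$. In both cases $c'\ne0$.

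Since $g_1/g_2-1\sim t^{m-1}\psi/(2h)$, this proves \eqref{pair}. By \eqref{kappa}, $m=1$ exactly when $\kappa_1\ne\kappa_2$. A unique rescaling of $u_2$ makes $\kappa_1=\kappa_2$, and \eqref{rigid} follows.

\subsection{Optimality}

For a one-phase solution put $U=W+r^2/(2n)$. Then $U=0$ in the ice, and $\Delta U=u+1-\chi$.

\begin{proof}[Proof of Theorem \ref{thm:pair}(i)]
Suppose that $g_1-g_2=O(t^\infty)$. Put $w(\tau,y)=\df W(t,\sqrt t\,y)$ and $q=-t\df\chi(t,\sqrt t\,y)$. Then
\[
\dot w=\Delta w-\tfrac12y\cdot\nabla w-q,
\]
and $w,\nabla w,\dot w$ grow at most quadratically in $y$. With all integrals weighted by $e^{-|y|^2/4}$, let
\[
J=\int w^2,\qquad\mathcal E=\int\big(|\nabla w|^2+qw\big)=-\int w\dot w.
\]
Both are locally Lipschitz in $\tau$. Consider a time at which $g_1<g_2$; the opposite case is symmetric. Then $q=t$ on the shell $\rho_1<|y|<\rho_2$ and $q=0$ elsewhere. Also $w=0$ on $\{|y|=\rho_1\}$. Integration by parts gives
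\[
\dot{\mathcal E}=-2\int\dot w^2-\int q\,(\dot w+w)+t\dot\rho_2\int_{|y|=\rho_2}w.
\]
On the shell, $w=U_1\ge0$ and $\dot w=tu_1-\frac r2\p_rU_1$. The latter function vanishes at $r=g_1$, and its $r$-derivative there is
\[
tg_1'-\tfrac12g_1=\tfrac12g_1\dot L_1\ge cg_1/\tau.
\]
Its second derivative is bounded by a power of $1/t$, while the width of the shell is $O(t^\infty)$. So $\dot w\ge0$ on the shell. Moreover $\dot\rho_2<0$. At times with $g_1=g_2$ the shell terms are absent, since $\int qw=O(|\rho_1-\rho_2|^3)$.

Therefore $\dot{\mathcal E}\le-2\int\dot w^2$ for almost every large $\tau$. As $\dot J=-2\mathcal E$, the Cauchy--Schwarz inequality shows that $\log J$ is convex where $J>0$. If $J$ were positive at one large $\tau$, we would get $J\ge ce^{-C\tau}$ from then on. But $J=O(t^\infty)$ by Lemma \ref{lem:amp}. Hence $w\equiv0$ for large $\tau$, and $u_1\equiv u_2$ for small $t$.
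\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}(ii)]
Start from a ball of ice in water of constant temperature $\theta_0>0$. We use standard facts about this solution; see \cite{F,FK}. It is radial, and classical after the initial time for as long as the radius is positive. It satisfies $0<u\le\theta_0$ in the water, and $u\to\theta_0$ as $r\to\infty$. By comparison with its reflections, $u+1-\chi$ is nondecreasing in $r$.

The ice vanishes in finite time. Indeed, let $e_0$ be the initial value of $u-\chi$. By Duhamel's formula, the integral of the temperature at the origin over the first $S$ units of time is at least $\int_0^Se^{\sigma\Delta}e_0(0)\,d\sigma$, which is positive for large $S$. So we obtain a melting solution, and it is fundamental by Theorem \ref{thm:main}.

Take two such solutions with different $\theta_0$, rescaled so that $\kappa_1=\kappa_2$. They differ at infinity, so by (i) they satisfy \eqref{pair} with some $m\ge2$. By \eqref{outer}, $\df W(t,\cdot)=U_1-U_2$ changes sign at least $m$ times for small $t$.

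Let $T$ be the shorter of the two lifetimes. At $t=T$, one of the functions $\Delta U_i$ is a multiple of the indicator of the exterior of a ball. The other is nonnegative and nondecreasing in $r$. So $\Delta\df W(T,\cdot)$ changes sign at most twice. Integrating twice from $r=0$, where $\df W=\df W_r=0$, shows the same for $\df W(T,\cdot)$.

Finally, $(\p_t+\Delta)\df W=\one_{\{U_1>0\}}-\one_{\{U_2>0\}}$, so $|\df W|$ is a subsolution on each component of $\{\df W\ne0\}$. It grows at most quadratically. By the maximum principle, every component in the $(t,r)$ half-strip reaches $t=T$. Disjoint paths in this strip keep their order, so $\df W(t,\cdot)$ has at most two sign changes for every $t<T$. Hence $m=2$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:env}
Let $\psi=O(e^{\tau/2})$ be continuous. Let $Z$ be locally Lipschitz for large $\tau$, with $|Z-\psi|+|\dot Z|=o(\psi^*)$. Then either $\psi=O(e^{-3\tau/4})$, or for large $\tau$
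\[
Z\ne0,\qquad\psi\sim Z,\qquad\psi^*\approx|\psi|,\qquad\dot Z=o(Z).
\]
\end{lemma}

\begin{proof}
Fix $\tau_0$ such that $|Z-\psi|+|\dot Z|\le\psi^*/10$ for $\tau\ge\tau_0$. For such $\tau$ put
\[
Z^*(\tau)=\max\Big\{Ae^{-3\tau/4},\ \sup_{\tau'\ge\tau_0}e^{-\frac34|\tau-\tau'|}|Z(\tau')|\Big\}.
\]
If $A$ is large, then $\psi^*\le2Z^*+\psi^*/10$. Hence $\psi^*\le3Z^*$ and $|\dot Z|\le\frac3{10}Z^*$.

We claim that $Z^*=\max\{Ae^{-3\tau/4},|Z|\}$. If this fails at $\tau$, then $Z^*(\tau)$ equals the supremum, which is attained at some $\tau'\ne\tau$ because $Z=O(e^{\tau/2})$. Then $Z^*(\tau')\le e^{\frac34|\tau-\tau'|}Z^*(\tau)=|Z(\tau')|$, so $|\dot Z|\le\frac12|Z|$ near $\tau'$. Moving $\tau'$ slightly toward $\tau$ now increases $e^{-\frac34|\tau-\tau'|}|Z(\tau')|$, a contradiction.

If $|Z|\le Ae^{-3\tau/4}$ for all $\tau\ge\tau_0$, the first alternative holds. Otherwise $|Z|>Ae^{-3\tau/4}$ at some time. This inequality persists, since $|\dot Z|\le\frac3{10}|Z|$ while it holds. From then on $\psi^*\le3|Z|$, and the second alternative follows.
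\end{proof}

\end{document}
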